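\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\w}{\omega}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ghm}{\Gamma_{hol}(M,L^m)}
\newcommand{\Tm}[1]{T^{(m)}_{#1}}
\newcommand{\Rm}{R^{(m)}_N}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Berezin-Toeplitz quantization with optimal remainder]
{Berezin-Toeplitz quantization of compact K\"ahler manifolds
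with optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary compact quantizable K\"ahler manifold we study the remainder
in the expansion of a product of two Berezin-Toeplitz operators. If the K\"ahler
form and the two functions are of H\"older class $a>0$, the error at level $m$
is $O(m^{-a})$. The exponent is optimal. For integers $a\ge2$ the regularity of
each of the three data is optimal as well. The proof rests on an exact product
formula in which every remainder is dominated, as an operator, by the next
term. This formula comes from an extension of H\"ormander's
$\mathrm{L}^2$-estimate to all orders.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

A deformation quantization in the sense of \cite{BFFLS} is a formal power
series. On a compact quantizable K\"ahler manifold one such series has an
analytic meaning. Building on \cite{BG} and \cite{BMS}, Schlichenmaier
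\cite{Schl} proved that the product of two Berezin-Toeplitz operators of level
$m$ has an asymptotic expansion in $1/m$ whose coefficients form a star product.
The error after $N$ terms is at most $K_N(f,g)m^{-N}$. All data are smooth
there, and the constant is not specified. The star product was identified in
\cite{KS}, and other approaches to the expansion were developed in \cite{Ch}
and \cite{MM}.

Later work has asked what the error depends on. Barron, Ma, Marinescu and
Pinsonnault \cite{BMMP} admitted functions of finite smoothness. They obtained
the usual $O(1/m)$ estimate between commutator and Poisson bracket for
functions of class $C^4$. Charles and Polterovich \cite{CP} lowered this to
$C^3$. On $\C^n$ they also bounded the error after $N$ terms, for $f\in C^{2N}$
and $g\in C^N$. The result closest to the present one is due to Aschieri, Ruba
and Solovej \cite{ARS}. For projective space with the Fubini-Study metric they
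showed that each remainder is dominated by the next term, so that $N$
derivatives of each function suffice. Their work uses the homogeneity of
projective space. For real-analytic data the error can be made exponentially
small \cite{ChA},\cite{Del},\cite{RSV}, a question which is not pursued here.

This article proves the optimal estimate on every compact quantizable K\"ahler
manifold. The error after $N$ terms is $O(m^{-N})$ as soon as the two functions
\emph{and the K\"ahler form} have $N$ bounded derivatives. For $N\ge 2$ none of
the three assumptions can be lowered. The estimate extends to all real orders of
H\"older regularity, and it has a converse: the rate of convergence detects the
regularity of the function. The operator inequalities of \cite{ARS} are obtained
for an arbitrary smooth K\"ahler metric, under a pointwise condition which holds
for all large $m$.

Neither microlocal analysis nor the expansion of the Bergman kernel enters the
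proof of these inequalities. Their first case is H\"ormander's estimate
\cite{Hor}, whose use for Toeplitz operators is well known, see e.g.\
\cite{Bern}. For the higher cases we regard the jets of the quantum line bundle
as a truncated variation of Hodge structure. We then apply the K\"ahler
identities of Deligne and Simpson \cite{Zu},\cite{Sim}. Two further ideas have
predecessors. Alternating bounds of this kind for the variance of a Gaussian
measure are due to Houdr\'e and Kagan \cite{HK}. On the formal level, Karabegov
\cite{Kar} showed that a star product with separation of variables is obtained
by inverting an infinite matrix built from the Calabi function, and that this is
equivalent to Gammelgaard's graph formula \cite{Gam}. We invert finite pieces of
the same matrix at a fixed level $m$.

The method needs an integrable complex structure. Unlike \cite{BMMP} and
\cite{CP}, it says nothing about general symplectic manifolds.

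Section~\ref{S:set} fixes the notation and states the results.
Section~\ref{S:hodge} contains the Hodge theory of jets. The exact formula and
the main estimate are proved in Section~\ref{S:proof}. Section~\ref{S:prop}
proves optimality, and then treats commutators, Schatten norms, complete
manifolds and examples.

\section{The Set-Up and the Main Result}\label{S:set}

Let $M$ be a connected compact complex manifold of dimension $n$, and let $L$ be
a holomorphic line bundle with a Hermitian metric $h$ of class $C^2$. If $\hat h$
represents $h$ in a local holomorphic frame, we assume that
\[
\w=\ii\,\db\partial\log\hat h=\ii\sum\w_{i\bar j}\,dz^i\wedge d\bar z^j
\]
is positive. Sections of $L^m$ carry the scalar product
$\langle u,v\rangle=\int_Mh^m(u,v)\,\w^n/n!$, which is linear in $u$. Let $\Pi$
be the orthogonal projection onto the space $\ghm$ of holomorphic sections. The
Toeplitz operator of an integrable function $f$ is the endomorphism of $\ghm$
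defined by $\langle\Tm fs,t\rangle=\langle fs,t\rangle$.

We start from the following result.

\begin{theorem}[\cite{BMS},\cite{Schl}]\label{T:old}
Let $h$ be smooth. For $f\in C^\infty(M)$ one has
$\lim_{m\to\infty}\|\Tm f\|=\|f\|_\infty$. There is a unique star product
$\sum_j\nu^jC_j(f,g)$ on $C^\infty(M)$ such that
\begin{equation}\label{E:R}
\Rm(f,g):=\Tm f\Tm g-\sum_{j<N}m^{-j}\,\Tm{C_j(f,g)}
\end{equation}
has norm $O(m^{-N})$ for all $N$ and all smooth $f,g$.
\end{theorem}

We will see that $C_j$ is given by a universal local formula containing at most
$j$ derivatives of each of $f$, $g$ and $\w$. Hence \eqref{E:R} makes sense when
these three are of class $C^{N-1}$.

Let $N\ge1$ be an integer and $N-1<a\le N$. Denote by $\Lip^a$ the space of
$C^{N-1}$ functions, or tensors, whose derivatives of order $N-1$ are H\"older
continuous with exponent $a-N+1$. Its norm $\|\cdot\|_a$ is taken in a fixed
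finite atlas. In particular $\Lip^N=W^{N,\infty}\supset C^N$. Our main result is
the following.

\begin{theorem}\label{T:main}
Let $N-1<a\le N$ and $\w\in\Lip^a$. For $b,c\in(N-1,a]$ there is a constant $K$
such that
\begin{equation}\label{E:main}
\|\Rm(f,g)\|\le K\,m^{-(b+c)/2}\,\|f\|_b\,\|g\|_c
\end{equation}
for all $f\in\Lip^b$, $g\in\Lip^c$ and $m\ge1$. The constant depends on $h$ only
through an upper bound for $\|\w\|_a$ and a positive lower bound for $\w$.
\end{theorem}

Thus $\w,f,g\in\Lip^a$ gives the error $O(m^{-a})$ for every real $a>0$. The next
theorem says in which sense this is best possible.

\begin{theorem}\label{T:opt}
Let $h$ be smooth and $N\ge 1$.

(a) For $f,g\in C^N(M)$ one has
$\lim_{m\to\infty}m^N\|\Rm(f,g)\|=\|C_N(f,g)\|_\infty$.

(b) Let $g\in C^{N-1}(M)$. For $N-1<a<N$,
\[
\|\Rm(\bar g,g)\|=O(m^{-a})\quad\Longleftrightarrow\quad g\in\Lip^a .
\]
Moreover, $\|\Rm(\bar g,g)\|=O(m^{-N})$ if and only if in every chart the
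distributions $\db^\beta g$, $|\beta|=N$, are locally bounded.

(c) Let $0<a<N$. The bound $Km^{-N}\|f\|_N\|g\|_N$ becomes false if one of the two
norms is replaced by $\|\cdot\|_a$, whatever norm is used for the other function.
For $N\ge2$ there are smooth $f,g$ and smooth metrics $h_\lambda$ whose
curvature forms converge uniformly to $\w$ and are bounded in $\Lip^a$, while
$\sup_mm^N\|\Rm(f,g)\|$ is unbounded in $\lambda$.
\end{theorem}

For non-integer $a$ we do not claim that the assumption on $\w$ in
Theorem~\ref{T:main} is minimal.

Both theorems are derived from an exact formula. Let $h$ be smooth. In local
coordinates put $\Phi=-m\log\hat h-\log\det(\w_{i\bar j})$. For multi-indices
$\alpha,\beta$ define, using formal power series in $\zeta,\bar\zeta$,
\begin{equation}\label{E:G}
G_{\alpha\beta}(x)=\partial_\zeta^\alpha\partial_{\bar\zeta}^\beta
\exp\Big(-\sum_{\mu\ne0,\ \lambda\ne0}
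\frac{\partial^\mu\db^\lambda\Phi(x)}{\mu!\,\lambda!}\,
\zeta^\mu\bar\zeta^\lambda\Big)\Big|_{\zeta=0}.
\end{equation}
Let $G_k$ be the Hermitian matrix $(G_{\alpha\beta})_{|\alpha|,|\beta|\le k}$. If
it is invertible, write $G_k^{-1}=(G_k^{\beta\alpha})$. The block
$|\alpha|=|\beta|=k$ of $G_k^{-1}$ will be called its \emph{corner}.

\begin{definition}
The level $m$ is \emph{$N$-admissible} if, at every point and for every $k\le N$,
the matrix $G_k$ is invertible and the corner of $(-1)^kG_k^{-1}$ is positive
definite. In this case we set, for $k\le N$,
\begin{equation}\label{E:Q}
Q_k(f,g)=\sum_{|\alpha|,|\beta|\le k}G_k^{\beta\alpha}\;\partial^\alpha f\;\db^\beta g .
\end{equation}
\end{definition}

These notions turn out to be independent of the coordinates. For example,
$Q_0(f,g)=fg$, and $m$ is $1$-admissible exactly when $m\w+\mathrm{Ric}(\w)>0$.

\begin{theorem}\label{T:exact}
Let $h$ be smooth and $N\ge1$. All sufficiently large $m$ are $N$-admissible. Let
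$m$ be $N$-admissible, and let $\partial^\alpha f$ and $\db^\beta g$ be locally
square integrable for $|\alpha|,|\beta|\le N$. Then
\begin{equation}\label{E:exact}
\Tm f\Tm g=\Tm{Q_{N-1}(f,g)}+(-1)^N\,\mathcal H_{\bar f}^*\,\mathcal H_g .
\end{equation}
Here $\mathcal H_g$ is an operator from $\ghm$ to a Hilbert space, depending
linearly on $g$, and
\begin{equation}\label{E:next}
\mathcal H_g^*\mathcal H_g\le(-1)^N\Big(\Tm{Q_N(\bar g,g)}-\Tm{Q_{N-1}(\bar g,g)}\Big).
\end{equation}
In particular, for odd $k\le N$ and even $l\le N$,
\[
\Tm{Q_k(\bar g,g)}\ \le\ \Tm{\bar g}\Tm g\ \le\ \Tm{Q_l(\bar g,g)} .
\]
\end{theorem}

\section{Hodge Structure}\label{S:hodge}

In this section $(M,\w)$ is a smooth complete K\"ahler manifold, not necessarily
compact. Its holomorphic tangent bundle is denoted by $T$, and $F$ is a
holomorphic line bundle with a smooth Hermitian metric $h_F$.

\subsection{Jets}
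Let $\mathcal D_k$ be the sheaf of holomorphic differential operators of order at
most $k$. Put $\F_k=\mathcal D_k\otimes_{\mathcal O}F$, so that
$A\otimes\lambda e=(A\circ\lambda)\otimes e$ for holomorphic $\lambda$.
Multiplication from the left makes $\F_k$ a holomorphic vector bundle. A local
holomorphic frame $e$ of $F$ gives the holomorphic frame
$e_\alpha=\partial^\alpha\otimes e$, $|\alpha|\le k$. We have
$\F_k/\F_{k-1}=\Sym^kT\otimes F$, and we write elements of $\Sym^kT$ as
polynomials in $\xi_i=\partial/\partial z^i$. The formula
\[
S(A\otimes e,B\otimes e)=A\overline B\,h_F(e,e)
\]
defines a Hermitian form on $\F_k$. It does not depend on $e$, because
holomorphic and antiholomorphic operators commute.

\begin{definition}
$F$ is \emph{$N$-positive} if for every $k\le N$ the form $S$ is nondegenerate on
$\F_k$, and $(-1)^kS$ is positive definite on $E_k:=\F_k\cap\F_{k-1}^\perp$.
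\end{definition}

Assume from now on that $F$ is $N$-positive, $N\ge0$. Then
$E:=\F_N=E_0\oplus\dots\oplus E_N$. We identify $E_k$ with $\Sym^kT\otimes F$ and
give it the metric $(-1)^kS$. Norms and adjoints refer to the orthogonal sum of
these positive metrics.

For a section $u$ of $F$, possibly a distribution, define a section $j_ku$ of
$\F_k$ by
\begin{equation}\label{E:jet}
S(j_ku,B\otimes e)=\overline B\,h_F(u,e),\qquad B\in\mathcal D_k .
\end{equation}
This is again independent of $e$. As $j_k$ commutes with multiplication by
holomorphic functions, it also acts on $F$-valued $(n,0)$-forms. By
\eqref{E:jet}, $j_ku$ is the $S$-orthogonal projection of $j_Nu$ to $\F_k$. Hence
\[
j_ku=u_0+\dots+u_k ,
\]
where $u_l$ takes values in $E_l$ and does not depend on $k$, and $u_0=u$.

\subsection{Two differentials}
Let $\nabla'+\db$ be the Chern connection of $\bigoplus_k\Sym^kT\otimes F$ for the
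positive metric. Let $\theta_i:E_k\to E_{k+1}$ be multiplication by $\xi_i$, with
$\theta_i=0$ on $E_N$. On $E$-valued forms define
\begin{gather*}
\theta=\sum_i\theta_i\,dz^i\wedge,\qquad
\bar\theta=\sum_i\theta_i^*\,d\bar z^i\wedge,\qquad
\kappa=\sum_i\frac{\partial}{\partial\xi_i}\;\iota_{\partial/\partial z^i},\\
D''=\db+\theta,\qquad D'=\nabla'+\bar\theta .
\end{gather*}
Let $\Box'$ and $\Box''$ be the Laplacians of $D'$ and $D''$. Let $*$ be the
complex-linear Hodge star, and let $J$ be the unitary operator which equals
$(-1)^l*$ on $E_l$-valued forms. An $E_l$-valued $(p,q)$-form is said to have
\emph{weight} $l+n-p$. Then $D''$ and $\kappa$ preserve the weight, and $D'$
lowers it by one.

\begin{lemma}\label{L:alg}
(a) $(D')^2=(D'')^2=0$.

(b) $\Box'=\Box''$ on forms of weight less than $N$.

(c) $D''u_k+D'u_{k+1}=0$ for every $F$-valued $(n,0)$-form $u$ and every $k<N$.

(d) $D''\kappa+\kappa D''=k$ on forms of weight $k\le N$.

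(e) $(D')^*=-JD''J$.
\end{lemma}

\begin{proof}
(a) The $\theta_i$ are holomorphic and commute with each other. This gives
$(D'')^2=0$. The adjoint relations give $(D')^2=0$.

(b) Let $\D$ be the Chern connection of the holomorphic bundle $\F_N$ for the
indefinite form $S$. Write $1_i$ for the $i$-th unit multi-index. Since
$\partial_iS(e_\alpha,e_\beta)=S(e_{\alpha+1_i},e_\beta)$, we have
\begin{equation}\label{E:conn}
\D e_\alpha=\sum_i dz^i\otimes e_{\alpha+1_i}\qquad(|\alpha|<N).
\end{equation}
The right-hand side is holomorphic and the curvature has type $(1,1)$. So $\D^2$
vanishes on $\F_{N-1}$.

We now decompose $\D$ as for a variation of Hodge structure. The part $\D^{0,1}$
preserves each $\F_k$, and $\D^{1,0}$ maps $\F_k$ to $\F_{k+1}$ for $k<N$. As $\D$
preserves $S$, it follows that $\D^{1,0}$ maps $E_k$ to $E_k\oplus E_{k+1}$, and
that $\D^{0,1}$ maps $E_k$ to $E_k\oplus E_{k-1}$. The components preserving $k$
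form a metric connection. Its $(0,1)$-part is the holomorphic structure of
$\F_k/\F_{k-1}$, so this connection is $\nabla'+\db$. By \eqref{E:conn} the
component raising $k$ is $\theta$. Because the sign of $S$ alternates, the
component lowering $k$ is $\bar\theta$. Thus
\[
\D^{1,0}=\nabla'+\theta,\qquad\D^{0,1}=\db+\bar\theta,\qquad D'D''+D''D'=\D^2 .
\]

Let $\Lambda$ be the adjoint of $\w\wedge$. The classical K\"ahler identities
\cite[Ch.~VII]{Dem} read $\db^*=-\ii[\Lambda,\nabla']$ and
$(\nabla')^*=\ii[\Lambda,\db]$. Their symbols give
$\theta^*=-\ii[\Lambda,\bar\theta]$ and $\bar\theta^*=\ii[\Lambda,\theta]$. Adding,
we obtain the identities of \cite{Zu},\cite{Sim},
\[
(D'')^*=-\ii[\Lambda,D'],\qquad(D')^*=\ii[\Lambda,D''] .
\]
The Jacobi identity now gives $\Box''-\Box'=[\ii\D^2,\Lambda]$. A form of weight
less than $N$ takes values in $\F_{N-1}$, where this operator vanishes.

(c) For a local section $u$ of $F$ and $|\beta|<N$, equations \eqref{E:jet} and
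\eqref{E:conn} give
\[
S(\D_{\bar i}\,j_Nu,e_\beta)=\db_iS(j_Nu,e_\beta)-S(j_Nu,e_{\beta+1_i})=0 .
\]
So $\D^{0,1}j_Nu$ takes values in $E_N$, that is, $\db u_k+\bar\theta u_{k+1}=0$
for $k<N$. The same holds for $(n,0)$-forms, and these are annihilated by
$\theta$ and $\nabla'$.

(d) In holomorphic coordinates $\kappa$ has constant coefficients, so it
anticommutes with $\db$. On $E_l$-valued $(p,q)$-forms,
\[
\theta\kappa+\kappa\theta=\sum_i\xi_i\frac{\partial}{\partial\xi_i}
+\sum_i\iota_{\partial/\partial z^i}\,dz^i\wedge\;=\;l+(n-p).
\]
The convention $\theta_i=0$ on $E_N$ does not affect this in weight $k\le N$,
because there $l=N$ forces $p=n$.

(e) We have $(\nabla')^*=-*\db*$ and $\bar\theta^*=*\theta*$. Conjugation by the
sign $(-1)^l$ fixes $\db$ and changes the sign of $\theta$.
\end{proof}

\subsection{H\"ormander's estimate to all orders}
Consider $D'$ and $D''$ with their maximal domains in the Hilbert space of
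$\mathrm L^2$ forms. For $D=D',D''$, completeness implies that smooth forms with
compact support are dense, for the graph norms, in $\Dom D$, in $\Dom D^*$ and in
$\Dom D\cap\Dom D^*$. This is the usual argument with cut-off functions and
mollifiers \cite[Ch.~VIII, \S3]{Dem}. Smooth terms of order zero do not affect it.

Let $u$ be an $F$-valued $(n,0)$-form with $u_k\in\mathrm L^2$. Define
\[
H_{k+1}u:=\text{orthogonal projection of $u_k$ to }(\ker D'')^\perp .
\]
This is an $n$-form of weight $k$. It involves only $E_0,\dots,E_k$, so it is the
same for all $N\ge k$. In weight $0$ we have $D''=\db$. Hence $H_1u=u-\Pi u$,
where $\Pi$ is the projection onto the holomorphic $(n,0)$-forms.

\begin{theorem}\label{T:hodge}
Let $F$ be $N$-positive and let $\kappa$ be bounded, which is automatic for
compact $M$. If $u_0,\dots,u_N\in\mathrm L^2$, then
\begin{equation}\label{E:step}
\|H_ku\|^2+\|H_{k+1}u\|^2=\|u_k\|^2\qquad(1\le k\le N).
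\end{equation}
Consequently
\begin{equation}\label{E:alt}
\|\Pi u\|^2=\sum_{l<k}(-1)^l\|u_l\|^2+(-1)^k\|H_ku\|^2\qquad(1\le k\le N+1).
\end{equation}
\end{theorem}

\begin{proof}
Let $D$ be $D'$ or $D''$, and let $V\in\mathrm L^2$. We first show that
\begin{equation}\label{E:dual}
\dist(V,\ker D)^2=\sup_{\gamma\in C_c^\infty}
\Big(2\Real\langle V,D^*\gamma\rangle-\|D^*\gamma\|^2-\|D\gamma\|^2\Big).
\end{equation}
The range of $D^*$ is dense in $(\ker D)^\perp$. So the left-hand side is the
supremum of $2\Real\langle V,D^*\gamma\rangle-\|D^*\gamma\|^2$ over
$\gamma\in\Dom D^*$. Since $D^2=0$, we have $(\ker D)^\perp\subset\ker D^*$. We may
therefore replace $\gamma$ by its projection to $\ker D$ without changing
$D^*\gamma$. Thus subtracting $\|D\gamma\|^2$ does not change the supremum, and
\eqref{E:dual} follows by density.

Fix $1\le k\le N$. Apply \eqref{E:dual} to $(D'',u_{k-1})$ and to $(D',-u_k)$. Both
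Laplacians preserve the weight, so in both cases it suffices to take $\gamma$ of
weight $k-1$. For such $\gamma$ the linear terms agree by Lemma~\ref{L:alg}(c),
and the quadratic terms agree by Lemma~\ref{L:alg}(b). Hence
\[
\|H_ku\|=\dist(u_k,\ker D').
\]
By Lemma~\ref{L:alg}(e) we have $(\ker D')^\perp=J\,\overline{\im D''}$. The star
operator acts on $(n,0)$-forms by a constant of modulus one, so $u_k$ is an
eigenvector of $J$. It follows that $\|H_ku\|$ equals the norm of the projection
of $u_k$ to $\overline{\im D''}$.

Finally, let $Z\in\ker D''$ have weight $k$. Then $\kappa Z\in\mathrm L^2$, and
$kZ=D''\kappa Z$ by Lemma~\ref{L:alg}(d). So $\overline{\im D''}=\ker D''$ in weight
$k$, and \eqref{E:step} is the theorem of Pythagoras. Together with
$\|\Pi u\|^2=\|u_0\|^2-\|H_1u\|^2$ it gives \eqref{E:alt} by induction.
\end{proof}

The inequality $\|H_1u\|\le\|u_1\|$ is H\"ormander's estimate. We record one more
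consequence of Lemma~\ref{L:alg}(d). If $V$ has weight $1\le k\le N$ and
$V,D''V\in\mathrm L^2$, then $V-k^{-1}\kappa D''V=k^{-1}D''\kappa V$ is
$D''$-closed. Therefore
\begin{equation}\label{E:kappa}
\dist(V,\ker D'')\le\|\kappa D''V\| .
\end{equation}

\section{Proof of Theorems \ref{T:exact} and \ref{T:main}}\label{S:proof}

Now $M$ is compact again. We write $\nu=1/m$. The letter $C$ denotes constants
independent of $m$. Up to and including Section~\ref{SS:metric} the metric $h$ is
smooth.

\subsection{The exact formula}\label{SS:exact}
Take $F=L^m\otimes K_M^{-1}$, with the metric induced by $h$ and $\w$. Sections of
$L^m$ are then isometrically identified with $F$-valued $(n,0)$-forms, and
locally $h_F(e,e)=\exp(-\Phi)$.

Fix a point $x$ and an order $k$. Multiply $e$ by the exponential of a holomorphic
polynomial, chosen so that $\partial^\mu\Phi(x)=0$ for $|\mu|\le k$. Then, at $x$,
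\[
S(e_\alpha,e_\beta)=G_{\alpha\beta},\qquad S(j_k(ge),e_\beta)=\db^\beta g
\qquad(|\alpha|,|\beta|\le k).
\]
The matrix of $S$ on $E_k$ is the Schur complement of $G_{k-1}$ in $G_k$, which is
the inverse of the corner of $G_k^{-1}$. So $m$ is $N$-admissible if and only if
$F$ is $N$-positive. In that case, for $k\le N$,
\[
j_k(ge)=\sum_{\alpha,\beta}G_k^{\beta\alpha}\,\db^\beta g\;e_\alpha,\qquad
S\big(j_k(ge),j_k(\bar fe)\big)=Q_k(f,g)\,h_F(e,e).
\]
This shows that $Q_k$ is independent of the coordinates. For $s\in\ghm$ we get
\begin{equation}\label{E:delta}
(gs)_k=\delta_kg\otimes s,\qquad
\delta_kg:=\sum_{|\alpha|=k}\ \sum_{|\beta|\le k}G_k^{\beta\alpha}\,\db^\beta g\;\xi^\alpha .
\end{equation}
Write the metric of $E_k$ as $(\cdot,\cdot)_k\otimes h_F$, where $(\cdot,\cdot)_k$ is
a metric on $\Sym^kT$. Then
\begin{equation}\label{E:diff}
Q_k(f,g)-Q_{k-1}(f,g)=(-1)^k(\delta_kg,\delta_k\bar f)_k .
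\end{equation}

Put $\mathcal H_gs:=H_N(gs)$. We have
$\langle\Tm f\Tm gs,t\rangle=\langle\Pi(gs),\Pi(\bar ft)\rangle$. Hence the
polarization of \eqref{E:alt} for $k=N$ is \eqref{E:exact}. The inequality
$\|H_N(gs)\|\le\|(gs)_N\|$ from \eqref{E:step} is \eqref{E:next}.

For later use, note that \eqref{E:exact} alone needs only that $m$ is
$(N-1)$-admissible and that the derivatives of order at most $N-1$ are square
integrable. The admissibility of large $m$ is shown next.

\subsection{The coefficients $C_j$}\label{SS:coeff}
Let $\mu,\lambda\neq0$. Then $\partial^\mu\db^\lambda\Phi$ is $m$ times a derivative of
order $|\mu|+|\lambda|-2$ of some $\w_{i\bar j}$, minus a derivative of order
$|\mu|+|\lambda|$ of $\log\det(\w_{i\bar j})$. So \eqref{E:G} has the following
structure.

\medskip
\noindent$(\ast)$ \emph{$G_{\alpha\beta}$ is a sum of terms $m^lP$ with
$l\le\min(|\alpha|,|\beta|)$. Here $P$ is a monomial in $\det(\w_{i\bar j})^{-1}$, the
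$\w_{i\bar j}$ and their derivatives, containing $|\alpha|+|\beta|-2l$
differentiations in total.}

\medskip
Fix $k$. Let $\Xi$ be the diagonal matrix with entries $m^{|\alpha|}$, and put
$A(\nu)=\Xi^{-1}G_k$. By $(\ast)$ this is a polynomial in $\nu$, and
$A(0)_{\alpha\beta}=0$ for $|\alpha|>|\beta|$. The diagonal block
$|\alpha|=|\beta|=l$ of $A(0)$ is $(-1)^l$ times a positive definite matrix, which
depends only on $\w_{i\bar j}(x)$. For $\w_{i\bar j}(x)=\delta_{ij}$ this matrix is
$(\alpha!\,\delta_{\alpha\beta})$. Hence $A(\nu)$ is invertible for small $\nu$, and
\begin{equation}\label{E:inv}
G_k^{-1}\Xi=A^{-1},\qquad\Xi\,G_k^{-1}=(A^{-1})^* .
\end{equation}
In particular $G_k^{-1}$ has a Taylor expansion $\sum_j\nu^j\Gamma_{k,j}$ at
$\nu=0$. Its coefficients are smooth functions of the $\w_{i\bar j}(x)$ and their
derivatives, and $\Gamma_{k,j}^{\beta\alpha}=0$ for $j<\max(|\alpha|,|\beta|)$. The
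corner of $\Gamma_{k,k}$ is the inverse of the last diagonal block of $A(0)$. All
error terms are uniform as long as $\w$ is bounded below and its derivatives up
to order $2k$ are bounded.

It follows that all large $m$ are $N$-admissible, which completes the proof of
Theorem~\ref{T:exact}. It also follows that $m^{-k}(\cdot,\cdot)_k$ is uniformly
equivalent to a fixed metric, and that
\begin{equation}\label{E:W}
\delta_kg=\nu^kW_kg+O(\nu^{k+1}),\qquad
W_kg:=\sum_{|\alpha|=k}\ \sum_{|\beta|\le k}\Gamma_{k,k}^{\beta\alpha}\,\db^\beta g\;\xi^\alpha .
\end{equation}

By \eqref{E:diff} we now have $Q_k-Q_{k-1}=O(\nu^k)$. So the coefficient of $\nu^j$ in
$Q_k$ is the same for all $k\ge j$. For smooth $f,g$, equations \eqref{E:exact} and
\eqref{E:next} give $\|\Tm f\Tm g-\Tm{Q_{N-1}(f,g)}\|=O(\nu^N)$ for every $N$. The
coefficients of such an expansion are unique, because
$\|\Tm\varphi\|\to\|\varphi\|_\infty$. Therefore
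\begin{equation}\label{E:C}
C_j(f,g)=\sum_{|\alpha|,|\beta|\le k}\Gamma_{k,j}^{\beta\alpha}\;\partial^\alpha f\;\db^\beta g
\qquad\text{for every }k\ge j .
\end{equation}
Taking $k=j$, we see that $C_j$ has order exactly $j$ in each argument.

\subsection{The dependence on the metric}\label{SS:metric}
The matrix $G_k$ contains $2k$ derivatives of $\w$. The next lemma shows that the
high derivatives have little influence on its inverse.

\begin{lemma}\label{L:rough}
(a) $\Gamma_{k,j}(x)$ depends only on the derivatives of $\w$ at $x$ of order at
most $j$.

(b) Let $N-1<a\le N$ and $B\ge1$. Assume that $B^{-1}\le(\w_{i\bar j}(x))\le B$. Assume
that the derivatives of $\w_{i\bar j}$ at $x$ of order $r$ are bounded by $B$ for
$r\le N-1$, and by $Bm^{r-a}$ for $N\le r\le2N-2$. Then for $k\le N-1$ and $m\ge m_0$
the matrix $G_k(x)$ is invertible, and
\begin{equation}\label{E:rough}
\Big\|G_k^{-1}-\sum_{j<N}\nu^j\Gamma_{k,j}\Big\|\le C\nu^a .
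\end{equation}
The constants $m_0$ and $C$ depend only on $n$, $a$ and $B$.
\end{lemma}

\begin{proof}
(a) Let $\w$ and $\w'$ agree at $x$ up to order $r-1$, where $r\ge1$. Mark the
objects belonging to $\w'$ by a prime. A term in $(\ast)$ can contribute to
$G_k-G_k'$ only if $|\alpha|+|\beta|-2l\ge r$. Thus $G_k-G_k'=\nu^r\,\Xi Y\Xi$, where $Y$
is a polynomial in $\nu$. By \eqref{E:inv},
\begin{equation}\label{E:pert}
(G_k')^{-1}-G_k^{-1}=\nu^r\,(A')^{-1}\,Y\,(A^{-1})^* .
\end{equation}
Taking $r=j+1$ proves (a).

(b) Let $\w'$ be the Taylor polynomial of $\w$ at $x$ of degree $N-1$. It is again
K\"ahler near $x$, and all its derivatives at $x$ are bounded by $B$. So the
estimates of Section~\ref{SS:coeff} hold uniformly for $\w'$. By (a),
\eqref{E:rough} holds with $G_k'$ in place of $G_k$.

Each term $m^lP$ of $(G_k-G_k')_{\alpha\beta}$ contains derivatives of orders
$r_1,\dots,r_p\ge N$, where $p\ge1$ and $\sum r_i\le|\alpha|+|\beta|-2l$. Its remaining
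factors are bounded. Its size is therefore at most
\[
C\,m^{\,l+\sum(r_i-a)}\le C\,m^{|\alpha|+|\beta|-a}.
\]
Hence $G_k=G_k'+\nu^a\,\Xi Y\Xi$, with a new matrix $Y$ satisfying $\|Y\|\le C$. Since
$\|\nu^a\Xi\|\le\nu^{a-N+1}\to0$, the matrix $G_k$ is invertible for large $m$, and
\[
G_k^{-1}=(G_k')^{-1}-\nu^a\,(A')^{-1}Y\,\big(1+\nu^a\,\Xi(A')^{-1}Y\big)^{-1}\big((A')^{-1}\big)^* .
\]
The last term is $O(\nu^a)$.
\end{proof}

By (a), formula \eqref{E:C} defines $C_j$ for $j<N$ whenever $\w$ is of class
$C^{N-1}$. This is the meaning of $C_j$ in Theorem~\ref{T:main}.

\subsection{The smoothing of the metric}\label{SS:smooth}
Now let $\w\in\Lip^a$. We approximate $h$ at the scale $1/m$, which is much finer
than the quantum scale $m^{-1/2}$.

Fix a smooth metric $h_0$ on $L$ with curvature form $\w_0$. Write
$h=h_0\exp(-\varphi)$, so that $\w=\w_0+\ii\partial\db\varphi$. Multiplying $h$ by a
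constant, we may assume that $\varphi$ has mean zero for a fixed volume form.
Schauder estimates for a fixed Laplacian give
$\|\varphi\|_{C^{N+1}}\le C(1+\|\w\|_a)$.

Choose a partition of unity $(\chi_i)$ subordinate to holomorphic charts. Choose a
compactly supported mollifier $\rho$ whose moments of orders $1,\dots,N$ vanish.
Put
\[
\tilde\varphi=\sum_i\rho_\nu*(\chi_i\varphi),\qquad
\tilde h=h_0\exp(-\tilde\varphi),\qquad\tilde\w=\w_0+\ii\partial\db\tilde\varphi ,
\]
where the $i$-th convolution, at scale $\nu$, is taken in the $i$-th chart. The form
$\ii\partial\db(\chi_i\varphi)$ is the sum of $\chi_i(\w-\w_0)$ and terms of class $C^N$.
So it lies in $\Lip^a$. Convolution commutes with $\partial\db$, and the usual
estimates for mollifiers give
\begin{equation}\label{E:moll}
\begin{gathered}
\|\tilde\varphi-\varphi\|_\infty\le C\nu^{N+1},\qquad\|\tilde\w\|_a\le C,\\
\|\tilde\w-\w\|_{C^r}\le C\nu^{a-r}\quad(r\le N-1),\qquad
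\|\tilde\w\|_{C^r}\le C_r\nu^{a-r}\quad(r\ge N).
\end{gathered}
\end{equation}
Objects built from $\tilde h$ will carry a tilde. We claim that for all
$\mathrm L^2$ sections $u,v$ of $L^m$ and all $j<N$,
\begin{gather}
|\langle u,v\rangle-\langle u,v\rangle^\sim|
+|\langle\Pi u,\Pi v\rangle-\langle\tilde\Pi u,\tilde\Pi v\rangle^\sim|
\le C\nu^a\|u\|\,\|v\|,\label{E:comp1}\\
\nu^j\|C_j(f,g)-\tilde C_j(f,g)\|_\infty\le C\nu^a\|f\|_{C^{N-1}}\|g\|_{C^{N-1}} .
\label{E:comp2}
\end{gather}
By \eqref{E:moll}, the ratio of the densities $h^m\w^n$ and $\tilde h^m\tilde\w^n$ is
$1+O(\nu^a)$. The same then holds for the ratio of the squared norms of $u$, and
for the ratio of the squared distances from $u$ to $\ghm$. Subtracting and
polarizing, we get \eqref{E:comp1}. Estimate \eqref{E:comp2} follows from
\eqref{E:moll} and Lemma~\ref{L:rough}(a).

\subsection{The estimate of the remainder}
For $m$ below any fixed bound, \eqref{E:main} follows from
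$\|\Tm\varphi\|\le\|\varphi\|_\infty$. So let $m$ be large. Since $(b+c)/2\le a$, the
estimates \eqref{E:comp1} and \eqref{E:comp2} reduce \eqref{E:main} at level $m$ to the
same estimate for the smooth metric $\tilde h$. We work with this metric and drop
the tilde. All constants below come from \eqref{E:moll} and from the lower bound
for $\w$.

The hypothesis of Lemma~\ref{L:rough}(b) holds at every point. Hence, for
$k\le N-1$, the corner of $m^kG_k^{-1}$ differs from the corner of $\Gamma_{k,k}$ by
$O(\nu^{a-N+1})$. So $m$ is $(N-1)$-admissible, and $m^{-k}(\cdot,\cdot)_k$ is uniformly
equivalent to a fixed metric. Moreover,
\begin{gather}
\Big\|Q_{N-1}(f,g)-\sum_{j<N}\nu^jC_j(f,g)\Big\|_\infty
\le C\nu^a\|f\|_{C^{N-1}}\|g\|_{C^{N-1}},\notag\\
\|\delta_{N-1}g-\nu^{N-1}W_{N-1}g\|_\infty\le C\nu^a\|g\|_{C^{N-1}} .\label{E:dW}
\end{gather}
Here and below, sup-norms of tensors refer to a fixed metric. In view of
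\eqref{E:exact}, it remains to prove
\begin{equation}\label{E:H}
\|\mathcal H_g\|\le Cm^{-c/2}\|g\|_c ,
\end{equation}
together with the same estimate for $\bar f$ and $b$.

Fix $s\in\ghm$ with $\|s\|=1$. For a section $X$ of $\Sym^{N-1}T$ consider the
seminorm $p(X)=\dist(X\otimes s,\ker D'')$. Then $\|\mathcal H_gs\|=p(\delta_{N-1}g)$. We
have
\begin{equation}\label{E:two}
p(X)\le Cm^{(N-1)/2}\|X\|_\infty,\qquad p(X)\le Cm^{(N-2)/2}\|\db X\|_\infty .
\end{equation}
The first estimate is clear. For $N\ge2$ the second follows from \eqref{E:kappa}.
Indeed $D''(X\otimes s)=\db X\wedge s$, and $\kappa$ is a fixed tensor which maps this
to an $E_{N-2}$-valued form. For $N=1$, $p(X)$ is the distance from $Xs$ to $\ghm$.
In this case equip $K_M^{-1}$ with a fixed smooth metric, which changes norms by a
bounded factor. The curvature of $L^m\otimes K_M^{-1}$ is then at least $m\w/2$, and
the second estimate is H\"ormander's.

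Put $\tau=c-N+1\in(0,1]$, and let $X\in\Lip^\tau$. Mollifying at the scale $m^{-1/2}$
gives $X=X'+X''$ with
\[
\|X'\|_\infty\le Cm^{-\tau/2}\|X\|_\tau,\qquad
\|\db X''\|_\infty\le Cm^{(1-\tau)/2}\|X\|_\tau .
\]
So \eqref{E:two} yields $p(X)\le Cm^{(N-1-\tau)/2}\|X\|_\tau$. By Lemma~\ref{L:rough}(a),
the coefficients of $W_{N-1}$ contain at most $N-1$ derivatives of $\w$. As $c\le a$,
we have $\|W_{N-1}g\|_\tau\le C\|g\|_c$. With \eqref{E:dW} we conclude that
\[
p(\delta_{N-1}g)\le C\big(m^{-(N-1+\tau)/2}+m^{(N-1)/2-a}\big)\|g\|_c
\le Cm^{-c/2}\|g\|_c .
\]
This is \eqref{E:H}, and Theorem~\ref{T:main} is proved. \qed

\section{Additional Properties}\label{S:prop}

\subsection{Optimality}
We prove Theorem~\ref{T:opt}.

\begin{proof}[Proof of (a)]
For smooth $f,g$ we have $m^N\Rm(f,g)=\Tm{C_N(f,g)}+O(\nu)$, and the claim follows
from Theorem~\ref{T:old}. By Theorem~\ref{T:main}, the bilinear maps $m^N\Rm$ are
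uniformly bounded on $C^N\times C^N$. The map $C_N$ is bounded there as well. The
claim extends by density.
\end{proof}

\begin{proof}[Proof of (b)]
For $g\in C^{N-1}$, equation \eqref{E:exact} and Section~\ref{SS:coeff} give
\[
\Rm(\bar g,g)=(-1)^N\mathcal H_g^*\mathcal H_g+O(\nu^N).
\]
If the $\db^\beta g$ with $|\beta|=N$ are bounded, then $\|\mathcal H_g\|^2=O(\nu^N)$ by
\eqref{E:next}. If $g\in\Lip^a$, then Theorem~\ref{T:main} applies. This proves the
two sufficiency statements.

Conversely, let $N-1<a\le N$ and assume $\|\mathcal H_g\|^2\le Cm^{-a}$. Put
$\sigma=a-N+1$ and $r=m^{-1/2}$. For every $x\in M$ and large $m$ there is
$s\in\ghm$ with
\[
\|s\|=1,\qquad|s|^2\ge C^{-1}r^{-2n}\quad\text{on the ball }B(x,r),
\]
where $C$ is independent of $x$. This is a peak section in the sense of Tian
\cite{Tian}. To obtain it, take coordinates centred at $x$ and a frame $e$ of $L$
with $\hat h=\exp(-|z|^2+O(|z|^3))$. Let $\chi$ be a cut-off function with small
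support which equals $1$ near $x$. Then $\|\chi e^m\|^2$ is of order $m^{-n}$. By
H\"ormander's estimate, $\chi e^m-\Pi(\chi e^m)$ is exponentially small in
$\mathrm L^2$. Being holomorphic near $x$, it is also exponentially small on
$B(x,r)$. Now normalize $\Pi(\chi e^m)$.

Let $V=\mathcal H_gs$. The difference $V-\delta_{N-1}g\otimes s$ is $D''$-closed. The
component of bidegree $(n,1)$ of this equation reads
\[
\db(\delta_{N-1}g\otimes s)=\db V^{n,0}+\theta V^{n-1,1}.
\]
Here $V^{n,0}$ takes values in $E_{N-1}$ and $V^{n-1,1}$ in $E_{N-2}$. For $N=1$ the
last term is absent. On $B(x,r)$, divide by $\nu^{N-1}s$ and use \eqref{E:W}. We
obtain
\begin{gather*}
\db(W_{N-1}g)=\db Y+Z,\\
Y=m^{N-1}V^{n,0}/s+O(\nu),\qquad Z=m^{N-1}\theta V^{n-1,1}/s .
\end{gather*}
Recall that $(\cdot,\cdot)_k$ is of size $m^k$. So, in a fixed metric, the mean values
of $|Y|^2$ and $|Z|^2$ over $B(x,r)$ are at most
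\[
Cm^{N-1-a}=Cr^{2\sigma}\qquad\text{and}\qquad Cm^{N-a}=Cr^{2\sigma-2}
\]
respectively. The corner of $\Gamma_{N-1,N-1}$ is smooth and invertible. Hence each
$\db^\beta g$ with $|\beta|=N$ is a combination, with smooth coefficients, of the
components of $\db(W_{N-1}g)$, plus a continuous function. It follows that
\begin{equation}\label{E:test}
|\langle\db^\beta g,\eta\rangle|\le C\,r^{2n+\sigma-1}\big(\|\eta\|_\infty+r\|d\eta\|_\infty\big)
\end{equation}
for all test functions $\eta$ supported in $B(x,r)$. Consecutive values of
$m^{-1/2}$ have bounded ratio, so \eqref{E:test} holds for all small $r$.

If $\sigma=1$, then \eqref{E:test} says that the mollifications of $\db^\beta g$ are
locally uniformly bounded. So $\db^\beta g$ is locally bounded. If $\sigma<1$, then
\eqref{E:test} says that $\db^\beta g$ lies locally in the H\"older-Zygmund space
$B^{\sigma-1}_{\infty,\infty}$, by the description of this space through local means
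\cite{Tri}. Then
\[
\Big(\sum_i\partial_i\db_i\Big)^Ng=\sum_{|\beta|=N}\frac{N!}{\beta!}\,\partial^\beta\db^\beta g
\]
lies locally in $B^{\sigma-1-N}_{\infty,\infty}$. Interior elliptic regularity gives
$g\in B^{\sigma-1+N}_{\infty,\infty}=\Lip^a$.
\end{proof}

\begin{proof}[Proof of (c)]
By (a), an estimate for $m^N\|\Rm(f,g)\|$ implies the same estimate for
$\|C_N(f,g)\|_\infty$. The first claim follows, because $C_N$ has order exactly $N$ in
each argument.

For the second claim let $N\ge2$, and choose coordinates centred at a point $x$. Let
$\psi$ be a real test function which equals $\Real(z_1^N\bar z_1^2)$ near $0$. For
large $\lambda$ put $h_\lambda=h\exp(-\lambda^{-a-2}\psi(\lambda z))$. The curvature forms
$\w_\lambda$ are bounded in $\Lip^a$ and converge uniformly to $\w$. Near $x$,
\[
\w_\lambda-\w=2N\lambda^{N-a}\Real(z_1^{N-1}\bar z_1)\;\ii\,dz^1\wedge d\bar z^1 .
\]
So $\w_\lambda$ and $\w$ agree at $x$ up to order $N-1$. We apply \eqref{E:pert} with
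$k=r=N$ and $\w'=\w_\lambda$.

By $(\ast)$, the matrix $A(0)$ contains at most $N-1$ derivatives of $\w$, since
$G_{0\beta}=0$ for $\beta\ne0$. Thus $A'(0)=A(0)$. Only terms with $l=0$ and
$|\alpha|+|\beta|=N$ contribute to $Y(0)$. For these indices, with $\alpha,\beta\ne0$,
\[
Y(0)_{\alpha\beta}=\partial^\alpha\db^\beta\log(\w^n/\w_\lambda^n)(x).
\]
Hence $Y(0)$ is $\lambda^{N-a}$ times a fixed matrix. This matrix is not zero, as the
derivative $\partial_1^{N-1}\db_1$ shows. By \eqref{E:pert},
$\Gamma'_{N,N}(x)-\Gamma_{N,N}(x)$ is also $\lambda^{N-a}$ times a fixed non-zero matrix.
So for suitable smooth $f,g$, the value $C_N(f,g)(x)$ computed with $\w_\lambda$ is
unbounded in $\lambda$. Now apply (a) to each $h_\lambda$.
\end{proof}

\subsection{The commutator}
With the conventions of \cite{Schl}, the Poisson bracket satisfies
$C_1(f,g)-C_1(g,f)=-\ii\{f,g\}$. The case $N=2$ of Theorem~\ref{T:main} therefore
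gives the following.

\begin{proposition}
Let $1<a\le2$ and $\w,f,g\in\Lip^a$. Then
\[
\big\|\,m\ii[\Tm f,\Tm g]-\Tm{\{f,g\}}\big\|\le K\,m^{1-a}\|f\|_a\|g\|_a .
\]
\end{proposition}

For $a=2$ this removes, in the K\"ahler case, the third derivatives from the bound
of \cite{CP}.

\subsection{Schatten norms}
\begin{proposition}
Let $h$ be smooth, let $2\le p,q\le\infty$, and put $1/r=1/p+1/q$. For large $m$,
\[
\|\Rm(f,g)\|_{S^r}\le K\,m^{n/r-N}\|f\|_{W^{N,p}}\|g\|_{W^{N,q}} .
\]
\end{proposition}

\begin{proof}
The mean value inequality gives $|s(x)|^2\le Cm^n\|s\|^2$ for holomorphic $s$. So
$\|\Tm\varphi\|_{S^r}\le Cm^{n/r}\|\varphi\|_{\mathrm L^r}$ holds for $r=1$. It holds for
$r=\infty$, and hence for all $r$ by interpolation. By \eqref{E:next} and
\eqref{E:diff} we get $\|\mathcal H_g\|_{S^q}\le Cm^{n/q-N/2}\|g\|_{W^{N,q}}$. Now use
\eqref{E:exact}, H\"older's inequality and the Taylor expansion of $Q_{N-1}$.
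\end{proof}

\subsection{Complete manifolds}
On non-compact manifolds, the expansion is proved in \cite{ILMM} for smooth
functions which are constant outside a compact set, under a spectral gap
condition. For functions with bounded derivatives it is proved there under
bounded geometry, which includes a lower bound for the injectivity radius. Our
argument does not need such a bound. We use $\mathrm L^2$ holomorphic sections and
define $C_j$ by \eqref{E:C}.

\begin{proposition}
Let $h$ be smooth and let $(M,\w)$ be complete. Assume that the curvature tensor and
its covariant derivatives up to order $2N-2$ are bounded. Then there are $m_0$ and
$K$, depending only on $n$, $N$ and these bounds, with the following property. For
$m\ge m_0$ and $f,g\in W^{N,\infty}(M)$, the relations \eqref{E:exact} and
\eqref{E:next} hold, and
\[
\|\Rm(f,g)\|\le Km^{-N}\|f\|_{W^{N,\infty}}\|g\|_{W^{N,\infty}} .
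\]
\end{proposition}

\begin{proof}
At each point $x$ take Bochner's normal coordinates \cite{Boch}, to a sufficiently
high finite order. Then $\w_{i\bar j}(x)=\delta_{ij}$. The derivatives of
$\w_{i\bar j}$ at $x$ up to order $2N$ are universal polynomials in the given
curvature quantities. So the pointwise estimates of Section~\ref{SS:coeff} are
uniform on $M$ for $k\le N$. In particular, all $m\ge m_0$ are $N$-admissible,
$\kappa$ is bounded, and
$(\delta_kg,\delta_kg)_k\le Cm^{-k}\|g\|_{W^{N,\infty}}^2$. Thus
Theorem~\ref{T:hodge} applies to $gs$ and $\bar ft$, and Section~\ref{SS:exact} goes
through unchanged. The estimate follows by expanding $Q_{N-1}$.
\end{proof}

\subsection{Examples}
Suppose that $\w$ has constant holomorphic sectional curvature. Then every point
has coordinates in which $\varkappa^{-1}\log(1+\varkappa|z|^2)$ is a potential. For
$\varkappa=0$ this is read as $|z|^2$. For $\varkappa\ne0$ we get
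$\exp(-\Phi)=(1+\varkappa|z|^2)^{-m/\varkappa-n-1}$. In all cases $G$ is diagonal at
$z=0$, and there
\[
Q_k(f,g)-Q_{k-1}(f,g)=\frac{(-1)^k}{\prod_{l=1}^{k}\big(m+\varkappa(n+l)\big)}
\sum_{|\alpha|=k}\frac{\partial^\alpha f\;\db^\alpha g}{\alpha!}\,.
\]
For $\varkappa\ge0$ every level is $N$-admissible for every $N$. The case $\varkappa=1$
is projective space, where Theorem~\ref{T:exact} reduces to the theorem on products
in \cite{ARS}. The case $\varkappa=0$ covers abelian varieties.

For quotients of the ball we have $\varkappa<0$, and $m$ is $N$-admissible exactly when
$m>|\varkappa|(n+N)$. For a Riemann surface of genus at least two, with the hyperbolic
metric and the canonical bundle, this means $N\le2m-2$. So in general the smallest
admissible level has to grow with $N$.

\end{document}
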